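\documentclass[11pt,a4paper]{article}
\usepackage{amsfonts,amsmath,amsthm}

\newcommand{\xr}{\mathcal{X}}
\newcommand{\Obs}{\mathcal{O}}
\newcommand{\Cor}{\mathcal{T}}
\newcommand{\Xb}{\overline{X}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\abs}[1]{\left\lvert#1\right\rvert}
\newcommand{\norme}[1]{\left\lVert#1\right\rVert}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{rem}{Remark}
\newtheorem{example}{Example}

\title{LAMN property for integrated diffusions:\\ a proof without blocks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of the theorem of Gloter and Gobet which states that the local means of a scalar diffusion, with an unknown parameter in the diffusion coefficient, satisfy the Local Asymptotic Mixed Normality (LAMN) property. A variation of the parameter has the same effect on the data as an explicit variation of the Brownian path, so that the one-dimensional Gaussian integration by parts formula gives the score of the whole sample. No observation is added, no random matrix is inverted, and neither density bounds nor a central limit theorem are used.
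\vspace{0.5cm}\\
{\bf [Fran\c{c}ais]} Nous donnons une preuve courte du th\'eor\`eme de Gloter et Gobet sur la propri\'et\'e LAMN des moyennes locales d'une diffusion scalaire. Une variation explicite de la trajectoire brownienne et une int\'egration par parties gaussienne \'el\'ementaire fournissent le score de l'\'echantillon entier, sans d\'ecoupage en blocs.
\end{abstract}

\noindent{\sc Keywords}: Integrated diffusion, LAMN property, score function, Gaussian integration by parts, stable convergence
\vspace{0.2cm}\\
{\sc AMS subject classification}: 62F12; 62M05; 60F05; 60H07

\section{The problem and the main results}
\subsection{Introduction}

~\indent{\bf Model.} Let $\Theta$ be a compact interval, not reduced to a point. For $\theta\in\Theta$, let $\PP^\theta$ be the law on $\mathcal{C}([0,1])$ of the solution to
\begin{equation}\label{E:sde}
\dd X_t=a(X_t,\theta)\,\dd B_t+b(X_t)\,\dd t,\qquad X_0=\xi_0,
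\end{equation}
with $B$ a real Brownian motion and $\xi_0$ a known constant. We keep the letter $X$ for the canonical process.

{\bf Observations.} A known probability measure $\mu$ on $[0,1]$ is given, such that
\begin{equation}\label{E:mu}
\mu((0,1))>0.
\end{equation}
The data are the local means
$$
\Obs^n=(\Xb_0,\dots,\Xb_{n-1}),\qquad \Xb_j=\int_0^1X_{\frac{j+s}{n}}\,\dd\mu(s).
$$

{\bf Motivation.} Such data are produced by any instrument which averages its input, or by the positions of a particle whose velocity is $X$. They do not form a Markov chain, and their likelihood has no closed form. The LAMN property describes this likelihood near a given parameter, and it leads to convolution and minimax lower bounds for estimators (Jeganathan \cite{Jeg}).

{\bf Literature background.} For pointwise observations the LAMN property is due to Dohnal \cite{Doh} in dimension one and to Gobet \cite{Gob} in higher dimension. For local means it was proved by Gloter and Gobet \cite[Theorem 1]{GG}. They add exact values of $X$ to the data, which cuts the sample into Markovian blocks of slowly growing length. The score of a block is expressed through the inverse of its Malliavin matrix, and Gaussian lower and upper bounds for a density carry the estimates from one parameter to another. A stable martingale limit theorem is then applied, and the added values are finally removed.

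Fukasawa and Ogihara \cite{FO} dispense with the density bounds by extending the $\mathbf{L}^2$ regularity criterion of \cite{Jeg} to triangular arrays (see also Ogihara and Uehara \cite{OU}), and they reach multidimensional integrated diffusions. To our knowledge this is the closest later work. It retains the growing blocks and the estimates on inverse Malliavin matrices, and it asks for more derivatives in $\theta$. The recent proof of local asymptotic normality without Malliavin calculus by Nguyen \cite{Ngu} concerns pointwise observations of ergodic diffusions and relies on heat kernel bounds.

Several of our ingredients are borrowed. The representation of the score by a divergence comes from \cite{Gob,GG}; see also Corcuera and Kohatsu-Higa \cite{CK}. The Lamperti transform, the Girsanov theorem and a tent-shaped perturbation of the Brownian path are used in the appendix of \cite{GG}, where they serve to bound a density. Estimating a score only under its own parameter is a point stressed in \cite{FO}. Deducing mixed normality from the total mass of the likelihood ratio is a classical device (Sweeting \cite{Swe}, Le Cam and Yang \cite{LY}). What appears to be new is the explicit direction \eqref{E:L}, which treats all the data at once.

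{\bf Outlook.} The Lamperti transform restricts the argument to scalar diffusions, and we do not recover the multidimensional results of \cite{FO}. The results of \cite{GG} on densities and on augmented observations are neither used nor reproved.

\subsection{Main results}

Put $\Xb_{-1}=\xi_0$ and $U_j=\sqrt n\,(\Xb_j-\Xb_{j-1})$ for $0\le j\le n-1$. Let $K$ be the covariance matrix of $(U_j)_j$ when $X-\xi_0$ is a standard Brownian motion. It depends only on $n$ and $\mu$, and it is invertible (Lemma \ref{L:K}). The Gaussian example considered in \cite{GG} suggests the form of the answer.

\begin{example}
If $X=\xi_0+\theta B$ with $\theta>0$, then $(U_j)_j\sim\mathcal{N}(0,\theta^2K)$ and the score is
$\sum_i\theta^{-1}\{\theta^{-2}U_i\sum_jK^{-1}_{ij}U_j-1\}$.
\end{example}

A dot stands for $\partial_\theta$ and a prime for the derivative in the other variable.

\smallskip\noindent{\bf Assumption (R)}
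\begin{enumerate}
\item[1)] The function $a$ is $\mathcal{C}^1$ on $\R\times\Theta$, and $\dot a$ is $\gamma$-H\"older in $\theta$, uniformly in $x$, for some $\gamma\in(0,1)$.
\item[2)] The functions $a$ and $\dot a$ are $\mathcal{C}^2$ in $x$. They are bounded on $\R\times\Theta$, as are their first two derivatives in $x$. The drift $b$ is bounded and continuous.
\item[3)] There is a constant $\underline a>0$ such that $a\ge\underline a$.
\end{enumerate}

Set $u=u_n=n^{-1/2}$ and $q=\dot a/a$. Fix $\theta_0\in\Theta$, and write $a_0=a(\cdot,\theta_0)$, $q_0=q(\cdot,\theta_0)$ and $\theta_r=\theta_0+ru$. We call $h\in\R$ {\em admissible} if $\theta_h\in\Theta$ for all large $n$; the admissible values contain a half-line. Following the example, define
\begin{equation}\label{E:NI}
N_n=u\sum_{i=0}^{n-1}q_0(\Xb_i)\Big\{\frac{U_i\sum_jK^{-1}_{ij}U_j}{a_0^2(\Xb_i)}-1\Big\},
\qquad
I_n=\frac2n\sum_{i=0}^{n-1}q_0^2(\Xb_i).
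\end{equation}
We also regard $N_n$ and $I_n$ as $\mathcal{C}^1$ functions on $\R^n$. The laws $\mathbf{p}^{n,\theta}$ of $\Obs^n$ under $\PP^\theta$ are equivalent (Section \ref{S:equiv}), and we let $Z^n_{\theta_0,\theta}=(\dd\mathbf{p}^{n,\theta}/\dd\mathbf{p}^{n,\theta_0})(\Obs^n)$.

\begin{thm}\label{T:LAMN}
Assume \eqref{E:mu} and {\bf (R)}. For every admissible $h$,
$$
\log Z^n_{\theta_0,\theta_0+u_nh}=hN_n-\frac{h^2}2I_n+R_n,
$$
where, in $\PP^{\theta_0}$-probability,
$$
R_n\to0,\qquad I_n\to\mathcal{I}_{\theta_0}:=2\int_0^1\Big(\frac{\dot a}a\Big)^2(X_s,\theta_0)\,\dd s.
$$
Moreover, let $N\sim\mathcal{N}(0,1)$ be independent of $X$. Under $\PP^{\theta_0}$, the sequence $N_n$ converges stably to $N\sqrt{\mathcal{I}_{\theta_0}}$, that is, $(\Phi,N_n)\to(\Phi,N\sqrt{\mathcal{I}_{\theta_0}})$ in law for every $X$-measurable variable $\Phi$. In particular $(I_n,N_n)\to(\mathcal{I}_{\theta_0},N\sqrt{\mathcal{I}_{\theta_0}})$ in law.
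\end{thm}

\begin{rem}
This contains Theorem 1 of \cite{GG}, where $a$, $\dot a$ and $b$ are required to have three bounded derivatives in $x$. The point $\theta_0$ may be an end point of $\Theta$, and $\mathcal{I}_{\theta_0}$ may vanish.
\end{rem}

We first work with the drift for which the equation can be solved explicitly. Let $F(\cdot,\theta)$ solve $F'=a(F,\theta)$ with $F(0,\theta)=\xi_0$. Let $W$ be the canonical process under the Wiener measure $P$, with natural filtration $(\F_t)$. The {\em auxiliary model} is
$$
\xr^\theta_t=F(W_t,\theta),
$$
and $\Obs^{n,\theta}$ denotes the vector of local means of $\xr^\theta$. All the estimates of the paper go into the next statement, which says that the score of this model, in the local parameter $r$, is close to $N_n-rI_n$.

\begin{thm}\label{T:score}
Assume \eqref{E:mu} and {\bf (R)}. There are random variables $S^{n,\theta}$ such that, for every $\mathcal{C}^1$ function $f$ with compact support in $\R^n$,
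\begin{equation}\label{E:score}
u\,\frac{\partial}{\partial\theta}E\big[f(\Obs^{n,\theta})\big]=E\big[f(\Obs^{n,\theta})\,S^{n,\theta}\big].
\end{equation}
For each $r_0>0$ there is a constant $c$ such that, if $\abs r\le r_0$ and $\theta_r\in\Theta$,
\begin{equation}\label{E:approx}
\norme{S^{n,\theta_r}}_2\le c,\qquad
\norme{S^{n,\theta_r}-(N_n-rI_n)(\Obs^{n,\theta_r})}_2\le c\,u^\gamma.
\end{equation}
\end{thm}

\subsection{Outline of the paper}

Theorem \ref{T:score} is proved in Section \ref{S:score}. In Section \ref{S:aux} we integrate \eqref{E:score}, which gives the expansion of the likelihood and then the limit law of $N_n$. Section \ref{S:initial} restores the drift and concludes the proof of Theorem \ref{T:LAMN}. The Appendix contains the proofs of two elementary lemmas and of the equivalence of the laws $\mathbf{p}^{n,\theta}$.

\smallskip
{\bf Notations.} The indices $i,j,k$ range over $\{0,\dots,n-1\}$, and {\em cell $k$} is the interval $[k/n,(k+1)/n]$. The symbols $E$ and $\norme\cdot_2$ refer to $P$. The letter $c$ denotes positive constants which depend only on $a$, $\mu$ and $r_0$. We write $\mu_k$ for the image of $\mu$ by $s\mapsto(k+s)/n$, and $\mu_{-1}$ for the Dirac mass at $0$. For a continuous path $v$,
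$$
\mu_k(v)=\int v\,\dd\mu_k,\qquad \Delta_kv=\sqrt n\,\big(\mu_k(v)-\mu_{k-1}(v)\big).
$$

\section{Score function for the whole sample}\label{S:score}

In this section $\theta$ is fixed and is often omitted from the notation.

\subsection{The local means of the Brownian motion}\label{S:BM}

Let $G_j=\Delta_jW$ and $e_j(t)=E[G_jW_t]$. Then
\begin{equation}\label{E:G}
G_j=\int_0^1e_j'\,\dd W,\qquad K_{ij}=E[G_iG_j]=\Delta_je_i,
\end{equation}
where $e_j'(t)=\sqrt n\,\{\mu_j((t,1])-\mu_{j-1}((t,1])\}$. Put $m(s)=\mu((s,1])$. At a point $t=(k+s)/n$ with $0<s<1$, we have
\begin{equation}\label{E:e}
e_k'(t)=\sqrt n\,m(s),\qquad e_{k+1}'(t)=\sqrt n\,(1-m(s)),
\end{equation}
and the other $e_j'(t)$ vanish. Hence $e_j$ starts from $0$, varies only on the cells $j-1$ and $j$, and satisfies $0\le e_j\le u$. In particular $K$ is tridiagonal. The two lemmas of this subsection are proved in Section \ref{S:lemmas}.

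\begin{lem}\label{L:K}
The matrix $K$ is invertible, $\abs{K_{ij}}\le1$, and $\abs{K^{-1}_{ij}}\le c\rho^{\abs{i-j}}$ for some $\rho\in(0,1)$ depending only on $\mu$.
\end{lem}

All the sums to be estimated have the form
$$
\Sigma(V)=u\sum_{i,j}K^{-1}_{ij}V_{ij}.
$$
To a pair $(i,j)$ we attach the {\em window} $[\tau,\tau']$, on which $\Delta_i$ and $\Delta_j$ act, and the normalized oscillation of $W$ on this window:
$$
\tau=\frac{(\min(i,j)-1)^+}n,\qquad \tau'=\frac{\max(i,j)+1}n,\qquad
\omega_{ij}=1+\sqrt n\sup_{\tau\le t\le\tau'}\abs{W_t-W_\tau}.
$$
We write $V_{ij}=O(u^\alpha)$ if $V_{ij}$ is $\F_{\tau'}$-measurable and $\abs{V_{ij}}\le c\,u^\alpha\omega_{ij}^c$. These are pathwise bounds, so they can be multiplied. For instance $W_t-W_\tau=O(u)$ on the window, and $G_i$, $G_j$ are $O(1)$. We say that $V_{ij}$ is {\em centered} if $E[V_{ij}\mid\F_\tau]=0$.

\begin{lem}\label{L:sum}
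If $V_{ij}=O(u^{1+\alpha})$, or if $V_{ij}$ is centered and $O(u^\alpha)$, then $\norme{\Sigma(V)}_2\le c\,u^\alpha$.
\end{lem}

\subsection{An exact expression by Gaussian integration by parts}

Let $\ell=\int_0^\cdot\ell'$ be a nonzero deterministic path with $\ell'\in\mathbf{L}^2([0,1])$. Let $\phi$ and $\Psi$ be measurable functionals of $W$ which are $\mathcal{C}^1$ along every line $y\mapsto W+y\ell$, and denote by $\partial_\ell$ the derivative at $y=0$. If $\phi$, $\Psi$ and these derivatives grow at most polynomially in $\sup\abs W$, then
\begin{equation}\label{E:ibp}
E[\phi\,\partial_\ell\Psi]=E[\Psi\,\delta(\phi\ell)],\qquad\text{where }\
\delta(\phi\ell):=\phi\int_0^1\ell'\,\dd W-\partial_\ell\phi.
\end{equation}
Indeed, we may assume $\int(\ell')^2=1$. Then $\zeta=\int\ell'\dd W$ is a standard Gaussian variable independent of $W-\zeta\ell$, and \eqref{E:ibp} is the identity $E[\varphi'(\zeta)]=E[\zeta\varphi(\zeta)]$ applied to the product $\phi\Psi$. If $\ell$ vanishes on $[0,\tau]$, any bounded $\F_\tau$-measurable $\Psi$ has $\partial_\ell\Psi=0$, so that
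\begin{equation}\label{E:cent}
E[\delta(\phi\ell)\mid\F_\tau]=0.
\end{equation}
We apply $\delta$ term by term to finite sums of paths $\phi\ell$.

Differentiating the relation $\int_{\xi_0}^{F(y,\theta)}\dd x/a(x,\theta)=y$ in $\theta$, we get $\dot F=F'g$ with $g(y)=\int_0^yq(F(z,\theta),\theta)\,\dd z$. By {\bf (R)}, the functions $F',F'',F''',g',g''$ are bounded uniformly in $\theta$. Put
$$
A_t=F'(W_t)\ge\underline a,\qquad Y_t=g(W_t).
$$
The $k$-th observation $\mu_k(\xr)$ has the derivatives
$$
\partial_\theta\,\mu_k(\xr)=\mu_k(AY),\qquad \partial_\ell\,\mu_k(\xr)=\mu_k(A\ell).
$$
We therefore look for a finite sum $L$ of paths $\phi\ell$ such that
\begin{equation}\label{E:match}
\mu_k(AL)=\mu_k(AY)\qquad\text{for all }k.
\end{equation}

If $A$ were constant, a solution would be
$$
L^0=\sum_{i,j}K^{-1}_{ij}(\Delta_jY)\,e_i.
$$
Indeed \eqref{E:G} gives $\Delta_kL^0=\Delta_kY$, and both paths start from $0$, so that $\mu_k(Y-L^0)=0$ for all $k$. The variation of $A$ is corrected separately on each cell, by means of the tent functions
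$$
\eta_k\Big(\frac{k+s}n\Big)=u\min(s,1-s)\ \text{ for }s\in[0,1],\qquad \eta_k=0\ \text{ outside cell }k.
$$
Note that $\eta_k$ vanishes on every other cell, end points included, and that $\mu_k(A\eta_k)\ge u/c$ by \eqref{E:mu}. For a continuous path $v$, define
\begin{equation}\label{E:kappa}
\kappa_k(v)=\frac{\mu_k(Av)-\mu_k(A)\mu_k(v)}{\mu_k(A\eta_k)},\qquad
\Cor v=\sum_k\kappa_k(v)\,\eta_k.
\end{equation}
By construction $\mu_k(A(v-\Cor v))=\mu_k(A)\mu_k(v)$. Taking $v=Y-L^0$, we see that \eqref{E:match} is solved by
\begin{equation}\label{E:L}
L=L^0+\Cor(Y-L^0).
\end{equation}
Since $\Cor$ is linear and $\sum_jK^{-1}_{ij}K_{ij}=1$, we have $L=\sum_{i,j}K^{-1}_{ij}L_{ij}$ with
\begin{equation}\label{E:Lij}
L_{ij}=(\Delta_jY)\,e_i-\sum_{k\in\{i-1,i\},\,k\ge0}(\Delta_jY)\,\kappa_k(e_i)\,\eta_k+K_{ij}\,\kappa_i(Y)\,\eta_i.
\end{equation}
Here we used that $\kappa_k(e_i)=0$ when $e_i$ is constant on cell $k$.

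\begin{prop}\label{P:exact}
Formula \eqref{E:score} holds with $S^{n,\theta}=u\sum_{i,j}K^{-1}_{ij}\,\delta(L_{ij})$.
\end{prop}

\begin{proof}
For fixed $n$, the coefficients in \eqref{E:Lij} satisfy the conditions for \eqref{E:ibp}, because $F'$, $F''$, $g'$ are bounded and the denominators are bounded from below. As $\abs{A_tY_t}\le c\abs{W_t}$, we may differentiate under the expectation, and \eqref{E:match} gives
$$
\partial_\theta E[f(\Obs^{n,\theta})]=E\Big[\sum_k\partial_kf(\Obs^{n,\theta})\,\mu_k(AL)\Big].
$$
A term $\phi\ell$ of $L$ contributes $E[\phi\,\partial_\ell\{f(\Obs^{n,\theta})\}]=E[f(\Obs^{n,\theta})\,\delta(\phi\ell)]$ to the right hand side. Summing these terms gives the result.
\end{proof}

\subsection{An observable approximation for the score}

Now let $\theta=\theta_r$ with $\abs r\le r_0$. Using $\sum_jK^{-1}_{ij}K_{ij}=1$ in \eqref{E:NI}, we have $(N_n-rI_n)(\Obs^{n,\theta})=\Sigma(T)$, where
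$$
T_{ij}=\psi_1(\mu_i(\xr))\,\Delta_i\xr\,\Delta_j\xr-\psi_2(\mu_i(\xr))\,K_{ij},\qquad
\psi_1=\frac{q_0}{a_0^2},\quad \psi_2=q_0+2ru\,q_0^2.
$$
We compare both $\delta(L_{ij})$ and $T_{ij}$ with
$$
H_{ij}=q(\xr_\tau,\theta)\,(G_iG_j-K_{ij}).
$$
This variable is $O(1)$, and it is centered because $(G_i,G_j)$ is independent of $\F_\tau$.

\begin{prop}\label{P:approx}
\begin{enumerate}
\item[1)] The difference $\delta(L_{ij})-H_{ij}$ is centered and $O(u)$.
\item[2)] The difference $T_{ij}-H_{ij}$ is the sum of a centered $O(u^\gamma)$ and of an $O(u^{1+\gamma})$.
\end{enumerate}
\end{prop}

\begin{proof}
Below, $s$ and $t$ belong to the window, $x=\xr_\tau$ and $w_t=W_t-W_\tau$.

\smallskip\noindent
$\bullet$ \underline{Study of $\delta(L_{ij})$.} The directions $e_i$ and $\eta_k$ in \eqref{E:Lij} vanish on $[0,\tau]$, so $\delta(L_{ij})$ is centered by \eqref{E:cent}. Only the size of the difference has to be checked.

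Since $g'(W_\tau)=q(x,\theta)$ and $0\le e_i\le u$,
$$
Y_t=Y_\tau+q(x,\theta)\,w_t+O(u^2),\qquad g'(W_t)\,e_i(t)=q(x,\theta)\,e_i(t)+O(u^2).
$$
The operator $\Delta_j$ annihilates constants and turns $O(u^2)$ into $O(u)$. Hence, by \eqref{E:G},
$$
\delta\big((\Delta_jY)e_i\big)=G_i\,\Delta_jY-\Delta_j\big(g'(W)e_i\big)=H_{ij}+O(u).
$$

For the remaining terms of \eqref{E:Lij}, let $v$ be $Y$ or $e_i$. The numerator of $\kappa_k(v)$ equals
$$
\frac12\iint(A_t-A_s)(v_t-v_s)\,\dd\mu_k(s)\,\dd\mu_k(t).
$$
Each of the two factors is $O(u)$. So is its derivative $\partial_{\eta_k}$, because $0\le\eta_k\le u$ and $F''$, $g'$ are bounded. Thus the numerator and its derivative are $O(u^2)$. The denominator is at least $u/c$, and its derivative is $\mu_k(F''(W)\eta_k^2)=O(u^2)$. It follows that $\kappa_k(v)$ and $\partial_{\eta_k}\kappa_k(v)$ are $O(u)$. Finally, the variables
$$
\Delta_jY,\qquad \partial_{\eta_k}\Delta_jY=\Delta_j(g'(W)\eta_k),\qquad
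\int_0^1\eta_k'\,\dd W=\sqrt n\,\big(2W_{\frac{2k+1}{2n}}-W_{\frac kn}-W_{\frac{k+1}n}\big)
$$
are $O(1)$. Therefore $\delta(\phi\eta_k)=O(u)$ for each of the (at most three) terms $\phi\eta_k$ of \eqref{E:Lij}.

\smallskip\noindent
$\bullet$ \underline{Study of $T_{ij}$.} Call a function of $(W_\tau,w)$ {\em odd} if it changes sign with $w$. Given $\F_\tau$, the law of $w$ is symmetric, so an odd $O(u)$ is centered. Taylor's formula gives $\xr_t=x+a(x,\theta)w_t+\frac12F''(W_\tau)w_t^2+O(u^3)$. As $G_j=\Delta_jw$ and $\Delta_j(w^2)=O(u)$, and as $\psi_1,\psi_2$ are bounded with their first two derivatives, we deduce
\begin{align*}
\Delta_i\xr\,\Delta_j\xr&=a^2(x,\theta)G_iG_j+\tfrac12a(x,\theta)F''(W_\tau)\{G_i\Delta_j(w^2)+G_j\Delta_i(w^2)\}+O(u^2),\\
\psi_l(\mu_i(\xr))&=\psi_l(x)+\psi_l'(x)\,a(x,\theta)\,\mu_i(w)+O(u^2),\qquad l=1,2.
\end{align*}
In both lines the first term is $O(1)$ and even in $w$, and the second is an odd $O(u)$. Multiplying out,
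$$
T_{ij}=\psi_1(x)\,a^2(x,\theta)\,G_iG_j-\psi_2(x)K_{ij}+\{\text{an odd }O(u)\}+O(u^2).
$$
By {\bf (R)}, $a(x,\theta)=a_0(x)(1+ru\,q_0(x))+O(u^{1+\gamma})$, so that $\psi_1(x)a^2(x,\theta)=\psi_2(x)+O(u^{1+\gamma})$. Consequently
$$
T_{ij}-H_{ij}=\big(\psi_2(x)-q(x,\theta)\big)(G_iG_j-K_{ij})+\{\text{an odd }O(u)\}+O(u^{1+\gamma}).
$$
The first term is centered, and it is $O(u^\gamma)$ because $q$ is $\gamma$-H\"older in $\theta$.
\end{proof}

By Lemma \ref{L:sum}, $\norme{\Sigma(H)}_2\le c$, $\norme{S^{n,\theta}-\Sigma(H)}_2\le cu$ and $\norme{\Sigma(T)-\Sigma(H)}_2\le cu^\gamma$. This gives \eqref{E:approx}, and Theorem \ref{T:score} is proved.

\section{Asymptotic study for the auxiliary model}\label{S:aux}

\subsection{Integration of the score}

Consider on $\R^n$ the functions $\Gamma_r=rN_n-\frac{r^2}2I_n$ and the open sets $\mathcal{A}_M=\{\abs{N_n}<M\}$. Let $\norme\cdot_{(M)}$ be the total variation norm of a measure restricted to $\mathcal{A}_M$. For $\Psi\in\mathbf{L}^1(P)$, let $Q_r^\Psi$ be the image by $\Obs^{n,\theta_r}$ of the measure $\Psi\cdot P$. Thus $Q^1_r$ is the law of the data in the auxiliary model. The weight $\Psi$ will account both for the stability of the convergence and for the drift.

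\begin{prop}\label{P:TV}
For all admissible $h$, all $M>0$ and all $\Psi\in\mathbf{L}^1(P)$,
\begin{equation}\label{E:TV}
\norme{Q_h^\Psi-e^{\Gamma_h}Q_0^\Psi}_{(M)}\xrightarrow[n\to\infty]{}0.
\end{equation}
\end{prop}

\begin{proof}
{\bf The first step} is the case $\Psi=1$. Let $f$ be $\mathcal{C}^1$ with compact support in $\mathcal{A}_M$, and $\abs f\le1$. For $r$ between $0$ and $h$, put $f_r=fe^{\Gamma_h-\Gamma_r}$. Then $\partial_rf_r=-(N_n-rI_n)f_r$, and $\abs{f_r}\le e^{\abs hM}$ since $I_n\ge0$. By the chain rule and \eqref{E:score},
$$
\frac{\dd}{\dd r}E\big[f_r(\Obs^{n,\theta_r})\big]
=E\Big[f_r(\Obs^{n,\theta_r})\big\{S^{n,\theta_r}-(N_n-rI_n)(\Obs^{n,\theta_r})\big\}\Big].
$$
Integrating from $0$ to $h$ and using \eqref{E:approx}, we get
$$
\abs{\int f\,\dd Q^1_h-\int fe^{\Gamma_h}\,\dd Q^1_0}\le c\abs he^{\abs hM}u^\gamma.
$$
As $\mathcal{A}_M$ is open, the supremum over $f$ of the left hand side is the norm in \eqref{E:TV}.

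\noindent{\bf The second step} is the case $\Psi=\varphi(\xr^{\theta_0}_{s_1},\dots,\xr^{\theta_0}_{s_p})$, where $\varphi$ is bounded and continuous and $s_1,\dots,s_p\in[0,1)$. For $z\in\R^n$ put $\varphi_n(z)=\varphi(z_{\lfloor ns_1\rfloor},\dots,z_{\lfloor ns_p\rfloor})$. Since $\xr^\theta_t$ is continuous in $(t,\theta)$, dominated convergence gives, for $r=0$ and $r=h$,
$$
\norme{Q_r^\Psi-\varphi_nQ_r^1}_{(M)}\le E\abs{\Psi-\varphi_n(\Obs^{n,\theta_r})}\to0.
$$
The functions $\varphi_n$ and $e^{\Gamma_h}$ are bounded on $\mathcal{A}_M$ uniformly in $n$, so \eqref{E:TV} follows from the first step.

These variables $\Psi$ are dense in $\mathbf{L}^1(P)$, because $F(\cdot,\theta_0)$ is a homeomorphism of $\R$. The norm in \eqref{E:TV} is a seminorm in $\Psi$, bounded by $(1+e^{\abs hM})E\abs\Psi$. The general case follows.
\end{proof}

\subsection{The limit law}

Write $N_n^r=N_n(\Obs^{n,\theta_r})$ and $I_n^0=I_n(\Obs^{n,\theta_0})$. By continuity of the paths, the Riemann sums $I^0_n$ converge everywhere to $\mathcal{I}=2\int_0^1q_0^2(\xr_s^{\theta_0})\,\dd s$, which is a bounded continuous functional of $W$. Let $N\sim\mathcal{N}(0,1)$ be independent of $W$.

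\begin{prop}\label{P:stable}
For all $\Psi\in\mathbf{L}^1(P)$ and all bounded continuous $f:\R\to\R$,
$$
E[\Psi f(N_n^0)]\to E[\Psi f(N\sqrt{\mathcal{I}})].
$$
\end{prop}

\begin{proof}
By \eqref{E:approx}, $N_n^h$ is bounded in $\mathbf{L}^2$ for each admissible $h$. In particular $(W,N_n^0)$ is tight. Consider a subsequence along which it converges in law, to $(W,N_\infty)$ say. Then $(W,N^0_n,I_n^0)$ converges in law to $(W,N_\infty,\mathcal{I})$.

Let $\Psi\ge0$ be a bounded continuous functional of $W$, and let $\chi_M(y)=\min(1,(M-\abs y)^+)$ with $M>1$. Proposition \ref{P:TV} implies
$$
E\Big[\Psi\,\chi_M(N_n^0)\,e^{hN_n^0-h^2I_n^0/2}\Big]-E\big[\Psi\,\chi_M(N_n^h)\big]\to0.
$$
By Chebyshev's inequality, the second expectation differs from $E[\Psi]$ by at most $c(M-1)^{-2}\sup\Psi$. We let $n\to\infty$ along the subsequence, and then $M\to\infty$ by monotone convergence. This gives $E[\Psi e^{hN_\infty-h^2\mathcal{I}/2}]=E[\Psi]$. Replacing $\Psi$ by $\Psi e^{h^2\mathcal{I}/2}$, we obtain
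$$
E\big[\Psi e^{hN_\infty}\big]=E\big[\Psi e^{h^2\mathcal{I}/2}\big]=E\big[\Psi e^{hN\sqrt{\mathcal{I}}}\big]
$$
for all $h$ in a half-line. Two finite measures on $\R$ whose Laplace transforms are finite and equal on an open interval coincide. Hence $E[\Psi f(N_\infty)]=E[\Psi f(N\sqrt{\mathcal{I}})]$, whatever the subsequence. This proves the statement for bounded continuous $\Psi$, and it extends to $\mathbf{L}^1(P)$ by density.
\end{proof}

\section{LAMN property for the model with drift}\label{S:initial}

We now prove Theorem \ref{T:LAMN}. By It\^o's formula, $\dd\xr^\theta_t=a(\xr_t^\theta,\theta)\,\dd W_t+\frac12(aa')(\xr_t^\theta,\theta)\,\dd t$. Put
$$
\beta_t^\theta=\Big(\frac ba-\frac{a'}2\Big)(\xr^\theta_t,\theta),\qquad
D_\theta=\exp\Big(\int_0^1\beta^\theta_t\,\dd W_t-\frac12\int_0^1(\beta_t^\theta)^2\,\dd t\Big).
$$
The process $\beta^\theta$ is bounded, and by the Girsanov theorem $\xr^\theta$ has the law $\PP^\theta$ under $D_\theta\cdot P$. Thus $\mathbf{p}^{n,\theta_r}=Q_r^{\Psi}$ with $\Psi=D_{\theta_r}$.

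Apply Proposition \ref{P:stable} with $\Psi$ equal to the product of $D_{\theta_0}$ and of any bounded measurable functional of $\xr^{\theta_0}$. This is the stable convergence of $N_n$ under $\PP^{\theta_0}$. Since $I_n\to\mathcal{I}_{\theta_0}$ for every continuous path, the convergence of $(I_n,N_n)$ follows.

It remains to control $R_n$. As $\beta^\theta_t$ is uniformly bounded and continuous in $\theta$, we have $D_\theta\to D_{\theta_0}$ in probability when $\theta\to\theta_0$. These variables are positive with mean one, so the convergence holds in $\mathbf{L}^1(P)$ by Scheff\'e's lemma. With $\Psi=D_{\theta_0}$, Proposition \ref{P:TV} gives
\begin{align*}
\int_{\{\abs{N_n}<M\}}\abs{Z^n_{\theta_0,\theta_h}-e^{\Gamma_h(\Obs^n)}}\dd\PP^{\theta_0}
&=\norme{\mathbf{p}^{n,\theta_h}-e^{\Gamma_h}\mathbf{p}^{n,\theta_0}}_{(M)}\\
&\le E\abs{D_{\theta_h}-D_{\theta_0}}+\norme{Q_h^\Psi-e^{\Gamma_h}Q_0^\Psi}_{(M)}\to0.
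\end{align*}
Since $I_n\le c$, the function $e^{\Gamma_h}$ is bounded away from $0$ on $\mathcal{A}_M$, uniformly in $n$. Moreover $N_n$ is tight under $\PP^{\theta_0}$ and $M$ is arbitrary. Therefore $e^{R_n}=Z^n_{\theta_0,\theta_h}e^{-\Gamma_h(\Obs^n)}$ tends to $1$ in $\PP^{\theta_0}$-probability, and Theorem \ref{T:LAMN} is proved. \qed

\section{Appendix}

\subsection{Proof of the lemmas of Section \ref{S:BM}}\label{S:lemmas}

\begin{proof}[Proof of Lemma \ref{L:K}]
Let $z=(z_0,\dots,z_{n-1})$ and $z_n=0$. By \eqref{E:G} and \eqref{E:e},
$$
\sum_{i,j}K_{ij}z_iz_j=\sum_k\int_0^1\big\{z_km(s)+z_{k+1}(1-m(s))\big\}^2\dd s.
$$
By convexity of the square, this is at most $\abs z^2$, and so $\abs{K_{ij}}\le1$. Since $m(0+)-m(1-)=\mu((0,1))>0$, the function $m$ is not a.e.\ constant. Hence $m$ and $1-m$ are linearly independent in $\mathbf{L}^2([0,1])$, and each integral is at least $\lambda(z_k^2+z_{k+1}^2)$, for some $\lambda\in(0,1)$ depending only on $\mu$. The spectrum of $K$ thus lies in $[\lambda,1]$.

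We conclude by the usual argument for band matrices (see Demko, Moss and Smith \cite{DMS}). The matrix $\mathrm{Id}-K$ is tridiagonal, with operator norm at most $\rho=1-\lambda$. In the series $K^{-1}=\sum_{p\ge0}(\mathrm{Id}-K)^p$, the terms with $p<\abs{i-j}$ have a zero $(i,j)$ entry. Therefore $\abs{K^{-1}_{ij}}\le\rho^{\abs{i-j}}/\lambda$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{L:sum}]
Let $\Sigma_d$ be the part of $\Sigma(V)$ where $j-i=d$. It has at most $n$ terms. Their windows have length at most $(\abs d+2)/n$, so by Brownian scaling each moment of $\omega_{ij}$ is bounded by a polynomial in $\abs d$.

In the first case, the triangle inequality gives
$$
\norme{\Sigma_d}_2\le c\,u\,n\,\rho^{\abs d}(\abs d+2)^cu^{1+\alpha}.
$$
In the second case, if $i'\ge i+\abs d+2$, the window of $(i,i+d)$ ends no later than that of $(i',i'+d)$ begins, and so $E[V_{i,i+d}V_{i',i'+d}]=0$. At most $n(2\abs d+3)$ products remain in $E[\Sigma_d^2]$, whence
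$$
\norme{\Sigma_d}_2\le c\,u\sqrt{n(2\abs d+3)}\,\rho^{\abs d}(\abs d+2)^cu^\alpha.
$$
As $nu^2=1$, both bounds are of the form $c\rho^{\abs d}(\abs d+2)^cu^\alpha$. Summing over $d\in\mathbb{Z}$ ends the proof.
\end{proof}

\subsection{Equivalence of the laws of the data}\label{S:equiv}

The variables $\zeta_k=\int_0^1\eta_k'\,\dd W$ are independent standard Gaussian variables, independent of $W^*=W-\sum_k\zeta_k\eta_k$. Given $W^*$, the $k$-th coordinate of $\Obs^{n,\theta}$ is $\mu_k(F(W^*+\zeta_k\eta_k,\theta))$. This is a $\mathcal{C}^1$ function of $\zeta_k$ alone, and its derivative $\mu_k(A\eta_k)$ lies between $u/c$ and $cu$. Hence $\Obs^{n,\theta}$ has a positive conditional density on $\R^n$, and its law is equivalent to the Lebesgue measure. Since $D_\theta>0$, the same holds for $\mathbf{p}^{n,\theta}$.

\end{document}
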